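\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\Ric}{{\rm Ric}}
\newcommand{\Rm}{{\rm Rm}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\title[A direct proof of $\epsilon$-regularity for the Ricci flow]{A direct proof of the Hein--Naber\\ $\epsilon$-regularity theorem for the Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of the theorem of Hein and Naber that a Ricci flow is regular near any point whose pointed entropy is almost zero. We obtain it in Bamler's stronger form, where $\epsilon$ depends on the dimension alone. Three integrations by parts bound the curvature by the integrand of Perelman's entropy formula, and one application of the maximum principle shows that the Nash entropy can serve as a cutoff function. No limit of flows is taken, and there is no need for a log-Sobolev or Poincar\'e inequality, a noncollapsing theorem, or uniform heat kernel bounds. The proof is effective and bounds the curvature by a power of the entropy.
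\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

Our setting is a smooth Ricci flow
\begin{equation}\label{e:RF}
(M^n,g(t)),\;\,t\in[-T,0],
\end{equation}
on a connected manifold, with complete time slices and $\sup_{M\times[-T,0]}|\Rm|<\infty$. This is the sense in which we take the standing bounded geometry assumption of \cite{HN}. None of our estimates depends on the value of the supremum.

For $s<t$ put $\tau\equiv t-s$. The conjugate heat kernel based at $(x,t)$ determines a function $f=f_{x,t}$ and probability measures $\nu=\nu_{x,t}(s)$ by
\[
H(x,t\,|\,y,s)=(4\pi\tau)^{-\frac n2}e^{-f(y,s)},\qquad d\nu\equiv H(x,t\,|\,y,s)\,d\vol_{g(s)}(y).
\]

\begin{definition}[\cite{P,HN}]
The pointed entropy and the pointed Nash entropy are
\[
\cW_{x,t}(s)\equiv\int[\tau(|\nabla f|^2+R)+f-n]\,d\nu,\qquad
\cN_{x,t}(s)\equiv\int f\,d\nu-\frac n2.
\]
\end{definition}

\subsection{The $\epsilon$-regularity theorem}

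Write $P_r(x,t)\equiv B_r(x,t)\times(t-r^2,t]$, where the ball is measured in $g(t)$. The regularity scale $r_{|\Rm|}(x,t)$ is the supremum of all $r\le\sqrt{t+T}$ such that $|\Rm|\le r^{-2}$ on $P_r(x,t)$.

\begin{theorem}\label{t:main}
There are constants $\epsilon=\epsilon(n)>0$ and $C(n)$ with the following property. Given a flow \eqref{e:RF}, a point $x_0\in M$ and $s\in[-T,0)$, suppose that $\cW_{x_0,0}(s)\ge-\epsilon$ or that $\cN_{x_0,0}(s)\ge-\epsilon$. Then
\begin{equation}\label{e:main}
r_{|\Rm|}(x_0,0)^2\ge\epsilon|s|,
\end{equation}
and moreover
\begin{equation}\label{e:rate}
|s|\,|\Rm|(x_0,0)\le C(n)\,|\cN_{x_0,0}(s)|^{\frac1{12}}.
\end{equation}
\end{theorem}

The bound \eqref{e:main} is the main theorem of Hein and Naber \cite{HN}, whose $\epsilon$ also depends on lower bounds for the scalar curvature and the $\mu$-entropy of $g(s)$. They first show that $\cN$ is Lipschitz in $x$, using a Poincar\'e inequality for $\nu$ and Zhang's upper bound and gradient estimate for $H$. They then blow up a sequence of counterexamples. This step needs no local collapsing, a compactness theorem, convergence of the heat kernels, and rigidity of the limiting soliton.

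Bamler \cite[Theorem 10.2]{Bam} removed the dependence on the two lower bounds, working on compact manifolds. He keeps the Poincar\'e inequality and the blow-up, proves a sharp gradient estimate for the heat equation, and picks points in parabolic neighborhoods defined by the Wasserstein distance. The later proofs known to us either follow his, as in \cite{HY1}, or rely on his compactness and structure theory, as suggested in \cite{CZ}. All of them argue by contradiction, so they give neither a value of $\epsilon$ nor a rate such as \eqref{e:rate}.

The only quantitative inputs to our proof are Perelman's entropy formula, Shi's bound on $\nabla\Rm$, Hessian comparison and the maximum principle. From these we derive the two propositions below.

\subsection{Improving a curvature bound}

The first one replaces the blow-up argument.

\begin{proposition}\label{p:improve}
There is a $C_0=C_0(n)$ such that if $t-r^2>-T$ and $|\Rm|\le r^{-2}$ on $P_r(x,t)$, then
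\[
r^2|\Rm|(x,t)\le C_0\,|\cW_{x,t}(t-r^2)|^{\frac1{12}}.
\]
\end{proposition}

The entropy controls the $L^2(\nu)$-norm of the soliton defect
\begin{equation}\label{e:S}
S\equiv\Ric+\nabla^2f-\frac{g}{2\tau}.
\end{equation}
To pass from $S$ to $\Rm$, we compute the mean square of $R_{ijkl}\nabla_lf$ in two ways, for small $\tau$. Since $\nabla^2f$ is close to $g/2\tau$, it is about $|\Rm|^2/2\tau$. On the other hand, the Ricci identity expresses $R_{ijkl}\nabla_lf$ as a derivative of $S-\Ric$, which makes the mean square much smaller than $1/\tau$. All integrals are taken against a probability measure, so collapsing is not an issue.

\begin{remark}
On exact solitons, combining the Ricci identity with weighted integration by parts is a standard technique; see for instance \cite{MS,MW}. We also use an $L^4$ bound on $\nabla f$ of the kind found in \cite{Bam2}.
\end{remark}

\subsection{The Nash entropy as a cutoff function}

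The second proposition lets us move the base point in space and in time.

\begin{proposition}\label{p:base}
Let $T\ge2$ and $N(x,t)\equiv\cN_{x,t}(-1)$. Then for all $a\in[0,1]$,
\begin{equation}\label{e:base}
|\nabla N|^2+2a\,\partial_tN\le a^2R+5n\quad\text{on }M\times[-\tfrac12,0].
\end{equation}
\end{proposition}

To prove Theorem \ref{t:main} we consider $\sup\phi|\Rm|^{1/2}$ with $\phi\equiv\delta+N+t$. The entropy is small wherever $\phi>0$. The two propositions then show that the supremum is at most $8n$, since otherwise it would be at most half of itself.

\begin{remark}
Varying the base point of $\cN$ rather than of $\cW$ is an idea of Hein and Naber, as is the use of \eqref{e:fisher} below for this purpose. Up to constants, the case $a=0$ of \eqref{e:base} is contained in \cite[Theorem 5.9]{Bam}, with a longer proof. The bound on $\partial_tN$ is essentially due to He and Yan \cite[Proposition 2.8]{HY2}. They combine it with the $\epsilon$-regularity theorem and a continuity argument in time to prove backward pseudolocality. We use the same three evolution equations as they do, assembled into one subsolution in the manner of Bamler and Zhang \cite{BZ}, which gives both derivatives at once. Weighted suprema are a classical device in regularity theory, see e.g.\ \cite{W}; the weight is usually the distance to a boundary.
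\end{remark}

\section{Background material}\label{s:background}

Tensors carry the Hilbert--Schmidt norm, so that $|R|\le n|\Rm|$. Repeated indices are summed in an orthonormal frame.

\subsection{The heat operator}

Let $\Box\equiv\partial_t-\Delta_{g(t)}$. We use the following textbook facts \cite{Chow}. The curvature satisfies
\[
\Box R=2|\Ric|^2,\qquad R\ge-\frac{n}{2(t+T)},\qquad \Box|\Rm|^2\le C(n)|\Rm|^3.
\]
By Shi's local estimate \cite{Shi}, if $|\Rm|\le1$ on $P_1(x,t)$, then $|\nabla\Rm|\le C(n)$ on $P_{1/2}(x,t)$. By the maximum principle, if $w$ is bounded and continuous on $M\times[s,t]$ and $\Box w\le A$ in the barrier sense for a constant $A$, then
\begin{equation}\label{e:mp}
w(x,t)\le\int w(-,s)\,d\nu_{x,t}(s)+A(t-s).
\end{equation}

To justify operations under the integral sign we need to know that $H$ decays. For $x$ in a compact set and $s<t$ in a compact subinterval of $(-T,0]$, there is an $L$, depending on the flow and on these sets, such that
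\begin{equation}\label{e:decay}
\frac{d_{g(0)}(x,y)^2}{L\tau}-L\le f_{x,t}(y,s)\le\frac{L\,d_{g(0)}(x,y)^2}{\tau}+L;
\end{equation}
see \cite[\S5]{CTY} or \cite[Chapter 26]{Chow}. By interior parabolic estimates, $\nabla_xH$ and $\partial_tH$ then have Gaussian decay in $y$ as well, locally uniformly in $(x,t)$ for $t>s$, while volumes grow at most exponentially. The constant $L$ enters none of our estimates.

\subsection{The entropy formula}

\begin{theorem}[Perelman {\cite[\S\S3, 5, 9]{P}}]\label{t:perelman}
For $-T<s<t\le0$, with $S$ as in \eqref{e:S},
\begin{equation}\label{e:perelman}
\cW_{x,t}(s)=-\int_0^{t-s}2\tau\int|S|^2\,d\nu_{x,t}(t-\tau)\,d\tau,\qquad
\cN_{x,t}(s)=\frac1{t-s}\int_s^t\cW_{x,t}(\sigma)\,d\sigma.
\end{equation}
\end{theorem}

For noncompact flows of bounded curvature see \cite[\S7]{CTY} and \cite{CMZ}. The second identity is elementary: the conjugate heat equation gives $\frac{d}{d\tau}\cN=\int(|\nabla f|^2+R)\,d\nu-\frac n{2\tau}$, that is, $\frac d{d\tau}(\tau\cN)=\cW$, and $\cN$ stays bounded as $\tau\to0$ by \eqref{e:decay}.

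It follows from \eqref{e:perelman} that both entropies are nondecreasing in $s$ and that
\begin{equation}\label{e:order}
\cW_{x,t}(s)\le\cN_{x,t}(s)\le\tfrac12\cW_{x,t}(\tfrac{s+t}2)\le0.
\end{equation}
Written out, the first of these inequalities reads
\begin{equation}\label{e:fisher}
\int(|\nabla f|^2+R)\,d\nu\le\frac n{2\tau}.
\end{equation}
The monotonicity of $\cW$ and $\cN$ extends to $s=-T$ by Fatou's lemma, because $R$ and $f$ are bounded below near that time.

\section{Curvature and the soliton defect}\label{s:defect}

\subsection{An estimate on one time slice}

The following lemma does not involve the flow. We write $\|\cdot\|_p$ for the norm of $L^p(\nu)$.

\begin{lemma}\label{l:static}
Let $(M^n,g)$ be a Riemannian manifold, $f\in C^\infty(M)$ and $\tau\in(0,1]$. Suppose that $d\nu=(4\pi\tau)^{-\frac n2}e^{-f}d\vol$ has unit mass and that the tensor \eqref{e:S} satisfies $\|S\|_2\le1$. Let $\eta:M\to[0,1]$ be a Lipschitz function with compact support, on which $|\nabla\eta|+|\Rm|+|\nabla\Rm|\le K$. Then
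\[
\int\eta^2|\Rm|^2\,d\nu\le C(n,K)\left(\sqrt\tau+\|S\|_2\right).
\]
\end{lemma}

\begin{proof}
Constants $C$ depend only on $n$ and $K$. We apply the identity
\begin{equation}\label{e:ibp}
\int\langle X,\nabla f\rangle\,d\nu=\int{\rm div}\,X\,d\nu
\end{equation}
to three compactly supported Lipschitz vector fields $X$.

(1) Put $p\equiv\|\eta\nabla f\|_4$ and $q\equiv\|\eta\nabla^2f\|_2$. From \eqref{e:S} we have $q\le C/\tau$. For $X=\eta^4|\nabla f|^2\nabla f$, \eqref{e:ibp} and H\"older's inequality give $p^4\le C(p^3+p^2q)$. Hence
\begin{equation}\label{e:pq}
p^2+q\le\frac C\tau.
\end{equation}

(2) We fix the sign of the curvature tensor by writing the Ricci identity as
\begin{equation}\label{e:Z}
Z_{ijk}\equiv\nabla_i\nabla_j\nabla_kf-\nabla_j\nabla_i\nabla_kf=R_{ijkl}\nabla_lf.
\end{equation}
Take $X_l=\eta^2R_{ijkl}Z_{ijk}$. Then $\langle X,\nabla f\rangle=\eta^2|Z|^2$, and by \eqref{e:S},
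\begin{align*}
{\rm div}\,X&\ge\eta^2R_{ijkl}R_{ijkm}\nabla_l\nabla_mf-C\eta|\nabla f|\\
&\ge\frac1{2\tau}\eta^2|\Rm|^2-C(1+|S|+\eta|\nabla f|).
\end{align*}
Thus \eqref{e:ibp} and \eqref{e:pq} yield
\begin{equation}\label{e:lower}
\frac1{2\tau}\int\eta^2|\Rm|^2\,d\nu\le\int\eta^2|Z|^2\,d\nu+\frac C{\sqrt\tau}.
\end{equation}

(3) Since $Z$ is skew in $i,j$ and $g$ is parallel, on the support of $\eta$ we have
\[
|Z|^2=2Z_{ijk}\nabla_i(S-\Ric)_{jk}\le2Z_{ijk}\nabla_iS_{jk}+C|\nabla f|.
\]
Take $X_i=\eta^2Z_{ijk}S_{jk}$ in \eqref{e:ibp}, and differentiate $Z$ using the last expression in \eqref{e:Z}:
\begin{align*}
\int\eta^2Z_{ijk}\nabla_iS_{jk}\,d\nu
&=\int S_{jk}\left(\eta^2Z_{ijk}\nabla_if-\nabla_i(\eta^2Z_{ijk})\right)d\nu\\
&\le C\int|S|\left(\eta^2|\nabla f|^2+\eta|\nabla f|+\eta|\nabla^2f|\right)d\nu\\
&\le C\|S\|_2\,(p^2+p+q).
\end{align*}
By \eqref{e:pq}, therefore, $\int\eta^2|Z|^2\,d\nu\le C\tau^{-1}\|S\|_2+C\tau^{-1/2}$. Insert this into \eqref{e:lower} and multiply by $2\tau$.
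\end{proof}

\subsection{From the integral bound to a pointwise bound}

\begin{proof}[Proof of Proposition \ref{p:improve}]
Translate and rescale so that $t=0$ and $r=1$. Constants $C$ now depend only on $n$. It suffices to show that $|\Rm|^2(x,0)\le C\sqrt\theta$ whenever $\theta^3>|\cW_{x,0}(-1)|$. We may assume $\theta<\frac14$, since $|\Rm|(x,0)\le1$. As $\int_0^\theta2\tau\,d\tau=\theta^2$, formula \eqref{e:perelman} provides a $\tau\in(0,\theta)$ with
\[
\int|S|^2\,d\nu_{x,0}(-\tau)\le\theta.
\]

Let $\eta\equiv\max\{1-4d_{g(0)}(x,-)^2,0\}$. On $P_{1/2}(x,0)$ we have $|\Rm|\le1$ and, by Shi's estimate, $|\nabla\Rm|\le C$. On this set the metrics $g(t)$ are therefore uniformly equivalent to $g(0)$, and their connections differ from that of $g(0)$ by at most $C$. Hessian comparison for $g(0)$ then gives $|\nabla\eta|_{g(t)}\le C$ and $\Delta_{g(t)}\eta\ge-C$ there, in the barrier sense. So $w\equiv\eta^2|\Rm|^2$ satisfies
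\[
\Box w=\eta^2\,\Box|\Rm|^2-|\Rm|^2\Delta\eta^2-2\langle\nabla\eta^2,\nabla|\Rm|^2\rangle\le C
\]
in the barrier sense on $M\times[-\tau,0]$; where $\eta=0$, the zero function is a lower barrier. By \eqref{e:mp} and Lemma \ref{l:static},
\[
|\Rm|^2(x,0)\le\int\eta^2|\Rm|^2\,d\nu_{x,0}(-\tau)+C\tau\le C\sqrt\theta.\qedhere
\]
\end{proof}

\section{Dependence of the Nash entropy on the base point}\label{s:base}

To first order at a given point, and up to an explicit function of time, $N$ agrees with the solution of the heat equation whose initial value is $f$. It is therefore enough to estimate that solution.

\begin{proof}[Proof of Proposition \ref{p:base}]
Fix $(x,t)$, so that $\tau=t+1\ge\frac12$, and let $f=f_{x,t}(-,-1)$ and $\nu=\nu_{x,t}(-1)$. All integrals are over the time slice $-1$. On it $R\ge-\frac n2$, so \eqref{e:fisher} gives $\int|\nabla f|^2\,d\nu\le\frac{3n}2$.

(1) Differentiate $N=-\int H\log H\,d\vol-\frac n2\log(4\pi\tau)-\frac n2$ with respect to the base point. Since $\int H\,d\vol=1$ for all base points, we obtain
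\begin{equation}\label{e:dN}
\nabla N=\int f\,\nabla_xH\,d\vol,\qquad\partial_tN=\int f\,\partial_tH\,d\vol-\frac n{2\tau}.
\end{equation}

(2) For $h\in C_0^\infty(M)$, let $u\equiv\int h(y)H(-,-\,|\,y,-1)\,d\vol(y)$ be the bounded solution of $\Box u=0$ with initial value $h$. Its gradient and Hessian are bounded, by the usual Bernstein estimates. Bochner's formula and the variation of $\Delta$ along the flow give
\[
\Box|\nabla u|^2=-2|\nabla^2u|^2,\qquad\Box\Delta u=2\langle\Ric,\nabla^2u\rangle.
\]
Together with $\Box R=2|\Ric|^2$, these add up to a square:
\[
\Box\left(|\nabla u|^2+2a\Delta u-a^2R\right)=-2|\nabla^2u-a\Ric|^2\le0.
\]
Apply \eqref{e:mp}, using $\Delta u=\partial_tu$ and $\int\Delta h\,d\nu=\int\langle\nabla h,\nabla f\rangle\,d\nu$. At $(x,t)$ this gives
\begin{equation}\label{e:u}
|\nabla u|^2+2a\,\partial_tu-a^2R\le\int\left(|\nabla h|^2+2a\langle\nabla h,\nabla f\rangle\right)d\nu+\frac n2.
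\end{equation}

(3) If $M$ is compact, take $h=f$. By \eqref{e:dN} we have $\nabla u=\nabla N$ and $\partial_tu\ge\partial_tN$ at $(x,t)$, and the right-hand side of \eqref{e:u} is at most $3\cdot\frac{3n}2+\frac n2=5n$. In general, take $h=\chi_jf$ with cutoffs $0\le\chi_j\le1$ such that $\chi_j\to1$ and $|\nabla\chi_j|\le\frac1j$. Then $\nabla h\to\nabla f$ in $L^2(\nu)$, and the derivatives of $u$ at $(x,t)$ converge to the integrals in \eqref{e:dN}, by \eqref{e:decay} and dominated convergence. The same bound follows.
\end{proof}

\section{Proof of the $\epsilon$-regularity theorem}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Rescale so that $s=-2$, and let $N\le0$ be as in Proposition \ref{p:base}. Choose $\delta=\delta(n)\in(0,\frac14]$ with $C_0(2\delta)^{1/12}\le\frac1{16}$. On $M\times[-\frac12,0]$ define
\[
\phi\equiv\delta+N+t,\qquad\Lambda\equiv\max\left\{8n,\ \sup\phi\,|\Rm|^{\frac12}\right\}.
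\]
The number $\Lambda$ is finite because $\phi\le\delta$ and the curvature is bounded. Consider any point $(x,t)$ with $\phi(x,t)>0$, and put
\[
r\equiv\frac{\phi(x,t)}{2\Lambda}.
\]
Then $N(x,t)>-\delta$, $t>-\frac14$ and $r\le\frac14$. In particular $t-r^2>-\frac12$.

(1) We claim that $|\Rm|\le r^{-2}$ on $P_r(x,t)$. Let $y\in B_r(x,t)$. Taking $a=0$ in \eqref{e:base} gives $|\nabla\phi|\le3n$, so $\phi(y,t)\ge(2\Lambda-3n)r$. Let $[t',t]$ be the largest subinterval of $[t-r^2,t]$ ending at $t$ on which $\phi(y,-)\ge\Lambda r$. On $\{y\}\times[t',t]$ we have $|\Rm|\le r^{-2}$ by the definition of $\Lambda$. Hence \eqref{e:base} with $a=r$ gives $\partial_t\phi\le\frac{3n}r+1\le\frac{4n}r$ there, and so
\[
\phi(y,t')\ge(2\Lambda-7n)r>\Lambda r.
\]
By maximality $t'=t-r^2$, which proves the claim.

(2) Since $t-r^2\ge\frac{t-1}2$, monotonicity and \eqref{e:order} give $\cW_{x,t}(t-r^2)\ge2N(x,t)$. By (1) we may apply Proposition \ref{p:improve}, and we find that
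\begin{equation}\label{e:better}
r^2|\Rm|(x,t)\le C_0|2N(x,t)|^{\frac1{12}}\le\frac1{16}.
\end{equation}
In other words, $\phi|\Rm|^{1/2}\le\frac\Lambda2$ at every point where $\phi>0$. Thus $\Lambda\le\max\{8n,\frac\Lambda2\}$, and so $\Lambda=8n$.

(3) Set $\epsilon\equiv\frac12(\frac\delta{32n})^2$. By monotonicity and \eqref{e:order}, $N(x_0,0)$ is at least as large as both $\cW_{x_0,0}(-2)$ and $\cN_{x_0,0}(-2)$. Under either hypothesis, then, $\phi(x_0,0)\ge\delta-\epsilon\ge\frac\delta2$. The radius attached to $(x_0,0)$ therefore satisfies
\[
r^2\ge\left(\frac\delta{32n}\right)^2=\epsilon|s|.
\]
Now (1) gives \eqref{e:main}, and the first inequality in \eqref{e:better} gives \eqref{e:rate}.
\end{proof}

\end{document}
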